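\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\vc}{\operatorname{vec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\act}{\triangleright}
\newcommand{\ee}{\mathbf e}

\title{Local operators for the spin connection and the spatial scalar curvature in loop quantum gravity: existence and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the spin connection and the spatial scalar curvature can be represented by strictly local functions of holonomies and fluxes. For every shape-regular triangulation with $C^{1,\alpha}$ cells of size $\mu$, $\alpha>1/2$, we construct such functions. They involve a number of links independent of $\mu$ and converge for all smooth Ashtekar--Barbero fields obeying the Gauss constraint, without shape matching. The extrinsic and the smeared scalar curvature are recovered with error $O(\mu^{2\alpha-1})$, which is optimal for the former. The exponent $1/2$ is sharp: at $\alpha=1/2$ no local scalar curvature or Hamiltonian constraint has the correct limit. On cubic complexes none exists even for $C^{1,1}$ cells. Finally, we promote the local expressions to gauge covariant operators, and prove essential self-adjointness of the curvature operator and its joint semiclassical and continuum limit.
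\end{abstract}

\section{Introduction}

Loop quantum gravity (LQG) describes spatial geometry by holonomies of the connection $A=\Gamma+\beta K$ and fluxes of the densitized triad on a graph \cite{Thiemann}. Neither the spin connection $\Gamma$ nor the extrinsic curvature $K$ is an elementary variable, but the Lorentzian Hamiltonian constraint needs one of them. Thiemann obtains $K$ from commutators. Alesci, Assanioussi, Lewandowski and M\"akinen use the spatial scalar curvature $R$ instead \cite{AALM}.

Several curvature operators have been proposed. That of \cite{AAL} quantizes the Regge action, although holonomy-flux data describe twisted geometries, whose faces need not match \cite{FS}. That of \cite{LM} uses finite differences on a cubic graph adapted to a coordinate system. A spin connection for twisted tetrahedra was found in \cite{HRVW}. Long and Liu \cite{LL} gave a holonomy of the spin connection for general polyhedra and built a curvature operator from its loops. They checked the continuum limit on cubic graphs with matching faces, and left the semiclassical limit open. Later work treats extrinsic curvature operators in twisted geometry \cite{LZL}, Regge calculus with torsion \cite{YDMZ}, and semiclassical expansions of non-polynomial operators \cite{LiLiu}. Cubic graphs are usually preferred, because of the semiclassical behaviour of the standard volume operator \cite{FT}.

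These curvature operators are local: each term involves boundedly many links. It is not clear that a local formula can be correct. The data do not record how the dual cells are embedded \cite{FGZ}, and Freidel and Ziprick showed that curved edges of these cells contribute to the fluxes \cite{FZ}. An edge of length $\mu$ and bounded curvature contributes $O(\mu^3)$. This is exactly the order at which $K$ enters.

In this paper we decide whether the two effects can be separated locally. For cells of class $C^{1,\alpha}$ the answer is as follows.
\begin{center}
\begin{tabular}{lcc}
 & $\alpha\le 1/2$ & $1/2<\alpha\le1$\\ \hline
triangulations & no local formula & local formula, error $O(\mu^{2\alpha-1})$\\
cubic complexes & no local formula & no local formula
\end{tabular}
\end{center}
The positive entry extends the construction of \cite{LL} from shape-matched cubic data to all smooth fields on irregular triangulations of any closed oriented 3-manifold, and it keeps locality. The negative entries cover every function of finite range, whatever its form. To our knowledge both statements are new. They do not contradict results for cubic cells that are straight in one smooth coordinate system. They show that those results depend on that choice.

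We borrow three ideas. The decomposition of fluxes into edge momenta and the use of helical edges come from \cite{FZ}. The relation between edge values and the Saint-Venant operator comes from linearized Regge calculus \cite{Chr}. The coherent state quantization is that of \cite{ADLMS}.

Section \ref{s2} fixes the setting. Section \ref{s3} constructs the holonomy of the spin connection and the scalar curvature and proves their continuum limit. Section \ref{s4} proves the obstructions, section \ref{s5} treats the quantization, and section \ref{s6} concludes.

\section{Elements of LQG}\label{s2}

\subsection{The basic structures}

Let $\Sigma$ be a closed oriented 3-manifold. We identify $su(2)$ with $\mathbb R^3$ through $\tau_i=-\frac{\mathbf i}{2}\sigma_i$, so that the bracket is the cross product. We write $\ee_i$ for the standard basis, $h\act u=huh^{-1}$, and $\vc(U)^i=-2\tr(\tau_iU)$.

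Let $e$ be a smooth positively oriented cotriad, $E=\frac12e\times e$, and $A=\Gamma+\beta K$ with $\beta>0$. Write $\beta K^i=k^i{}_je^j$. We assume the Gauss constraint $d_AE=0$, which says that $k$ is symmetric. The torsion of $A$ is then
\begin{equation}\label{torsion}
d_Ae=mE,\qquad m=(\tr k)\mathbb I-k,\qquad k=\tfrac12(\tr m)\mathbb I-m .
\end{equation}
We have $F(A)=F(\Gamma)+\beta d_\Gamma K+\frac12\beta^2K\times K$, together with $e\cdot F(\Gamma)=-\frac12R\,\vol$ and $e\cdot d_\Gamma K=-d(e\cdot K)=0$. This gives the standard identity
\begin{equation}\label{Rid}
R\,\vol=-2\,e\cdot F(A)+W(m)\,\vol,\qquad W(m)=\tfrac12(\tr m)^2-\tr m^2=(\tr k)^2-\tr k^2 .
\end{equation}
The Hamiltonian constraint with smooth lapse $N$ is $\mathcal C[N]=-\int N(R+\beta^{-2}W)\,\vol$.

\subsection{Regular decompositions and their holonomy-flux data}

Consider a triangulation of $\Sigma$, or a face-to-face decomposition into cubes. We call its vertices \emph{corners} $a,b$ and its edges \emph{hinges} $ab$. The dual graph $\gamma$ has a \emph{node} $v$ in each cell and a \emph{link} through each face $f$. We use the same letter for a cell and its node, and for a face and its link. For a link $f$ from $v$ to $v'$, the sampled data are
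\[
h_f=h_f[A],\qquad X_{v,f}=\int_f h\act E,\qquad X_{v',f}=-h_f^{-1}\act X_{v,f}.
\]
Here $f$ is oriented out of $v$, and $h$ transports to $v$ along the link and then within the face. Gauge transformations act by $h_f\mapsto g_vh_fg_{v'}^{-1}$ and $X_{v,f}\mapsto g_v\act X_{v,f}$.

Fix a smooth global gauge, $0<\alpha\le1$ and $\Lambda\ge1$. Let $P_0$ be the regular tetrahedron or the cube of unit side. The decomposition is \emph{$(\alpha,\Lambda)$-regular of size $\mu$} if:
\begin{itemize}
\item each cell is $\Phi_v(\mu P_0)$ for an orientation preserving $C^{1,\alpha}$ embedding $\Phi_v$;
\item the matrix field $\Phi_v^*e$, its inverse and its $\alpha$-H\"older seminorm are bounded by $\Lambda$;
\item all links and transport paths have length at most $\Lambda\mu$.
\end{itemize}
No smoothness is assumed from one cell to the next. Repeated Freudenthal subdivision of a smooth triangulation gives examples with $\alpha=1$ on every $\Sigma$. The image of the centre of $\mu P_0$ is called the barycentre $o_v$.

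Comparing volumes shows that there are $O(\mu^{-3})$ cells and that at most $C(\Lambda)$ of them meet a ball of radius $\mu$. Following a straight segment, we see that cells meeting a small ball of radius $\rho\ge\mu$ are within graph distance $C(\Lambda)\rho/\mu$ of each other.

We call data \emph{admissible} if they differ from the sampled ones by at most $\Lambda\mu^2$ in each holonomy and $\Lambda\mu^4$ in each source flux. This tolerance will absorb the quantum fluctuations.

\section{Holonomy of spin connection and spatial scalar curvature on a triangulation}\label{s3}

\subsection{Why aligning faces is not enough}

The holonomy of \cite{LL} aligns the normals of a shared face and the directions of one of its hinges. Around that hinge, the product of these holonomies is the rotation through the deficit angle computed from the flux normals.

Take $e=dx$ and $A=k\,dx$ with constant symmetric $k$, on a straight cubic lattice with straight transport paths. The outward unit normals are
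\[
n_{\sigma I}=\sigma\exp(\sigma\mu k\ee_I/2)\act u_I,\qquad \sigma=\pm1,
\]
where $u_I=\ee_I+O(\mu^2)$ does not depend on $\sigma$. The four dihedral angles at a hinge in direction 3 are $\frac\pi2+\arcsin(n_{\sigma1}\cdot n_{\sigma'2})$. Their sum is
\[
2\pi+\mu^2(k\ee_1\times\ee_1)\cdot(k\ee_2\times\ee_2)+O(\mu^3)=2\pi-\mu^2k_{12}^2+O(\mu^3).
\]
Thus flat space acquires a deficit angle of the same order as a genuine curvature. These data lie outside the shape-matched sector considered in \cite{LL}. To cover them we must recover all six components of $k$.

\subsection{Holonomy of spin connection in terms of holonomies and fluxes}

The construction depends on one integer $L$. It uses only the data and the oriented combinatorial triangulation.

\paragraph{Tetrahedra.} Label the corners of $v$ by $0,1,2,3$ in positive order. Let $X_i$ be the flux through the face opposite corner $i$, minus the mean of the four fluxes. Put $D=-\det(X_1,X_2,X_3)$ and $s_v=\sum_f|X_{v,f}|$. If $D>s_v^3/L$, define
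\begin{equation}\label{tet}
V_v=\sqrt{2D/9},\qquad y_{v,1}-y_{v,0}=\frac{2\,X_2\times X_3}{3V_v}\quad(\text{and cyclically in }1,2,3),\qquad \sum_ay_{v,a}=0 .
\end{equation}
These are the volume and the corners of the Euclidean tetrahedron with outward area vectors $X_i$. Otherwise put $V_v=0$ and $y_{v,a}=0$. Let $y_{v,f}$ be the mean of $y_{v,a}$ over the corners of $f$.

\paragraph{Development.} The \emph{patch} of $v$ consists of the tetrahedra within graph distance $L$ of $v$. Let $\omega$ be a path from $v=v_0$ to $v_j$ through links $f_1,\dots,f_j$, with $j\le L$. Put $h_\omega=h_{f_1}\cdots h_{f_j}$ and
\[
z_\omega=\sum_{i=1}^j(h_{f_1}\cdots h_{f_{i-1}})\act\big(y_{v_{i-1},f_i}-h_{f_i}\act y_{v_i,f_i}\big).
\]
For a corner $a$, let $\xi_a$ be the mean of $z_\omega+h_\omega\act y_{v_j,a}$ over all such paths with $a\in v_j$. For an oriented face $f$, let $Y_f$ be the mean of $\pm h_\omega\act X_{v_j,f}$ over all such paths with $f\subset v_j$. The sign is $+$ when $f$ is oriented out of $v_j$.

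\paragraph{Torsion.} Put $\ell_{ab}=\xi_b-\xi_a$. For a symmetric matrix $M$ and vectors $B_{ab}=-B_{ba}$ orthogonal to $\ell_{ab}$, define
\begin{equation}\label{J}
J_{ab}(M,B)=B_{ab}-\frac16M(\xi_a\times\xi_b,\xi_a\times\xi_b)\frac{\ell_{ab}}{|\ell_{ab}|^2},\qquad (dJ)_f=\sum_{ab\in\partial f}J_{ab}.
\end{equation}
The vectors $B_{ab}$ stand for the unknown bending of the hinges. Solve the linear least squares problem
\begin{equation}\label{LS}
\min_{M,B}\ \sum_{f\text{ in the patch}}\big|Y_f-(dJ(M,B))_f\big|^2 ,
\end{equation}
and let $m_v$ be the minimizing $M$ of least Frobenius norm. Reset $m_v$ to zero if some $\ell_{ab}$ vanishes or if $|m_v|^2s_v>1$. With $k_v=\frac12(\tr m_v)\mathbb I-m_v$, define
\begin{equation}\label{hG}
h^\Gamma_f=\exp(-k_vy_{v,f})\;h_f\;\exp(k_{v'}y_{v',f}).
\end{equation}
All objects attached to $v$ rotate with $g_v$. Hence $h_f^\Gamma$ transforms like $h_f$. It is inverted when the link is reversed, and it involves no choice of a loop.

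\subsection{Spatial scalar curvature}

Let $n_{ab}$ be the number of tetrahedra around the hinge $ab$. For link variables $U_f\in SU(2)$, let $U_{v,ab}$ be their product along the loop based at $v$ which encircles $ab$ in the right-handed sense. Define
\begin{equation}\label{H}
H[N,U]=\sum_vN(v)\sum_{ab\subset v}\frac1{n_{ab}}\,(y_{v,b}-y_{v,a})\cdot\vc U_{v,ab},
\end{equation}
where each hinge of $v$ is counted once and hinges with $n_{ab}>L$ are omitted. Following \eqref{Rid}, put
\begin{align}
R_\gamma[N]&=-2H[N,h]+\sum_vN(v)V_vW(m_v),\label{Rg}\\
\mathcal C_\gamma[N]&=-R_\gamma[N]-\beta^{-2}\sum_vN(v)V_vW(m_v).\label{Cg}
\end{align}
These are gauge invariant Borel functions on the whole phase space. The term at $v$ depends only on links within distance $L+2$. By the two cutoffs it is bounded by $C(L,\beta)|N(v)|s_v^{1/2}$, so no inverse volume singularity occurs.

\subsection{Continuum limit}

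Unless stated otherwise, constants depend on $\alpha,\Lambda,L,\beta$ and on bounds for finitely many derivatives of $A,e,e^{-1},N$. They do not depend on $\mu$ or on the triangulation.

\begin{theorem}\label{T1}
For every $\Lambda$ there is $L_0(\Lambda)$ with the following property. Let $L\ge L_0$ and $\frac12<\alpha\le1$. Then, for admissible data on any $(\alpha,\Lambda)$-regular triangulation of sufficiently small size $\mu$:
\begin{enumerate}
\item[(i)] $k_v=k(v)+O(\mu^{2\alpha-1})$ at every node.
\item[(ii)] $h^\Gamma_f=g_vh_f[\Gamma]g_{v'}^{-1}+O(\mu^{2\alpha})$ on every link. Here $g_v=\mathbb I+O(\mu)$ depends only on the fields and the embedding, and equals $\mathbb I$ if $v=o_v$.
\item[(iii)] $R_\gamma[N]=\int NR\,\vol+O(\mu^{2\alpha-1})$ and $\mathcal C_\gamma[N]=\mathcal C[N]+O(\mu^{2\alpha-1})$.
\item[(iv)] $-2H[N,h^\Gamma]=\int NR\,\vol+O(\mu^{3\alpha-2})$.
\end{enumerate}
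\end{theorem}

Part (iv) says that for $\alpha>2/3$ the curvature is also obtained purely from loops of $h^\Gamma$, as proposed in \cite{LL}. The proof rests on three lemmas. The first shows that bending acts transversally to the hinges at leading order, while torsion also acts along them.

\begin{lemma}\label{Lmodel}
Let $L$ be large in terms of $\Lambda$, and put $m=m(o_v)$. There are a gauge and a chart $x$ centred at $o_v$, with $e=dx+O(|x|)$, in which $\xi_a=x_a+O(\mu^{1+\alpha})$ and
\[
Y_f=(dJ(m,B))_f+O(\mu^{2+2\alpha})
\]
throughout the patch, for some transverse $B$.
\end{lemma}

\begin{proof}
Use the radial gauge at $o_v$, so that $A=O(|x|)$, and a chart with $e(o_v)=dx$. A quadratic change of chart removes the symmetric part of the first derivative of $e$. The antisymmetric part is fixed by \eqref{torsion}, so
\[
e=dx+\tfrac12m(x\times dx)+O(|x|^2).
\]
Write $E=E_0+E_1+O(|x|^2)$, with $E_j$ homogeneous of degree $j$ in $x$. Since $dE=-A\times E$ vanishes at the origin, $E_1$ is closed. The Poincar\'e formula gives $E_0+E_1=d\mathcal J$ with
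\[
\mathcal J=\tfrac12\iota_xE_0+\tfrac13\iota_xE_1=\tfrac12x\times dx+\tfrac16x\times m(x\times dx).
\]
All transports in the patch are $\mathbb I+O(\mu^2)$. Hence each flux, and each $Y_f$, equals $\oint_{\partial f}\mathcal J+O(\mu^4)$.

Each cell map is affine up to an error $O(\mu^{1+\alpha})$, whose derivative is $O(\mu^\alpha)$. The fluxes are therefore the area vectors of the straight tetrahedra up to $O(\mu^{2+\alpha})$. The cutoff in \eqref{tet} is inactive for large $L$. It follows that $y_{v',a}$ is $x_a$ minus the mean of the corners of $v'$, up to $O(\mu^{1+\alpha})$. Summing along paths gives the claim for $\xi_a$.

Now parametrize a hinge as $x(s)=\xi_a+s\ell_{ab}+\zeta(s)$, $0\le s\le1$, with $\zeta,\zeta'=O(\mu^{1+\alpha})$. Put $\delta_a=x_a-\xi_a$. Integration by parts gives
\begin{equation}\label{edge}
\frac12\int x\times dx=\frac12\xi_a\times\xi_b+\Big(\int\zeta\,ds\Big)\times\ell_{ab}+\frac12(\xi_b\times\delta_b-\xi_a\times\delta_a)+\frac12\int\zeta\times\zeta'\,ds .
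\end{equation}
The first two terms are orthogonal to $\ell_{ab}$. The third cancels around a face. The fourth is $O(\mu^{2+2\alpha})$. The remaining part of $\mathcal J$ contributes
\[
\tfrac1{12}(\xi_a+\xi_b)\times m(\xi_a\times\xi_b)+O(\mu^{3+\alpha}).
\]
The scalar product of this leading term with $\ell_{ab}$ is $-\frac16m(\xi_a\times\xi_b,\xi_a\times\xi_b)$. Collect all transverse terms into $B_{ab}$.
\end{proof}

The second lemma shows that on a triangulation no bending can imitate torsion.

\begin{lemma}\label{Lrigid}
If $L\ge L_0(\Lambda)$ and $\mu$ is small, then for all symmetric $M$ and all transverse $B$,
\[
\mu^3|M|\le C\max_f|(dJ(M,B))_f| .
\]
\end{lemma}

\begin{proof}
Rescale so that $\mu=1$, and let $r$ denote the maximum. In this proof $c$ and $C$ depend only on $\Lambda$, while $C_L$ may also depend on $L$. Choose $\rho=cL$ so that the patch contains every cell meeting the ball $\mathbb B_{3\rho}$ of the chart. Let $\mathcal U$ be the complex of tetrahedra meeting $\mathbb B_{2\rho}$.

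For large $L$, a closed path of hinges in $\mathcal U$ lies in $\mathbb B_{3\rho}$, so it bounds a 2-chain of the patch. Only finitely many abstract patches occur. Summing $J$ along a spanning tree of $\mathcal U$ therefore gives vectors $\phi_a$ with
\[
|J_{ab}-(\phi_b-\phi_a)|\le C_Lr\qquad\text{on }\mathcal U .
\]

For a tetrahedron $T$ of $\mathcal U$, let $\hat T$ be the straight tetrahedron with corners $\xi_a$. By Lemma \ref{Lmodel} it is positively oriented, close to $T$, and of shape controlled by $\Lambda$. Let $u$ be the affine function on $\hat T$ with values $\phi_a$, and let $\varepsilon(u)$ be its symmetrized gradient. Define a symmetric tensor field $s$ by
\[
s(x)(p,p)=-\tfrac16M(x\times p,x\times p).
\]
Since $B_{ab}\cdot\ell_{ab}=0$, each hinge of $T$ satisfies
\[
\big|\varepsilon(u)(\ell_{ab},\ell_{ab})-s(\xi_a)(\ell_{ab},\ell_{ab})\big|\le C_Lr .
\]
The six hinge values of a tetrahedron determine a symmetric tensor. As $|\nabla s|\le C\rho|M|$, we obtain
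\begin{equation}\label{strain}
|\varepsilon(u)-s|\le C\rho|M|+C_Lr\qquad\text{on }\hat T .
\end{equation}

The Saint-Venant operator $(\inc s)_{ij}=\epsilon_{ikl}\epsilon_{jpq}\partial_k\partial_ps_{lq}$ is formally self-adjoint on symmetric tensors, and its values are divergence free. Here $s_{lq}=-\frac16M_{ab}\epsilon_{acl}\epsilon_{bdq}x_cx_d$. Contracting the $\epsilon$ symbols gives $\inc s=-\frac16(4M+2M)=-M$.

Let $\chi(x)=\chi_0(x/\rho)$, where $\chi_0\ge0$ is a fixed smooth bump in the unit ball, and put $\sigma=\inc(\chi M)$. Then $|\sigma|\le C|M|\rho^{-2}$. Any face of a $\hat T$ that meets $\mathbb B_\rho$ is shared by two straight tetrahedra of $\mathcal U$, lying on opposite sides of it. So the $\hat T$ cover $\mathbb B_\rho$ with a constant multiplicity $\nu\ge1$, and the boundary terms in Stokes' formula cancel in pairs. Hence
\[
\sum_T\int_{\hat T}\varepsilon(u):\sigma=0,\qquad \sum_T\int_{\hat T}s:\sigma=-\nu|M|^2\int\chi .
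\]
Subtracting and using \eqref{strain} gives $c\rho^3|M|^2\le(C\rho|M|+C_Lr)\,C\rho|M|$. For $L\ge L_0(\Lambda)$ the term $C\rho^2|M|^2$ is absorbed by the left side.
\end{proof}

The third lemma is proved in Appendix \ref{A}.

\begin{lemma}\label{Lsum}
Let $\varpi$ be a smooth connection and $\mu\le\epsilon\le1$. Suppose that $U_f=h_f[\varpi]+O(\epsilon\mu)$ and $l_{v,ab}=\int_{ab}e+O(\mu^{1+\alpha})$ in the global gauge. Then
\[
\sum_vN(v)\sum_{ab\subset v}\frac1{n_{ab}}\,l_{v,ab}\cdot\vc U_{v,ab}=\int N\,e\cdot F(\varpi)+O(\epsilon\mu^{\alpha-1}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lmodel}, the pair $(m,B)$ has residual $O(\mu^{2+2\alpha})$ in \eqref{LS}. So does every minimizer. Lemma \ref{Lrigid}, applied to their difference, shows that the minimizing $M$ is $m+O(\mu^{2\alpha-1})$. The reset of $m_v$ is then inactive, and (i) follows.

For (ii), work in the global gauge. For two points at distance $O(\mu)$, write $[p,q]$ for the integral of $e$ along a coordinate segment from $p$ to $q$. Then
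\[
h_f=h_f[\Gamma]+k[v,v']+O(\mu^2),\qquad y_{v,f}-y_{v',f}=[o_v,o_{v'}]+O(\mu^{1+\alpha}).
\]
Inserting these and (i) into \eqref{hG} gives
\[
h_f^\Gamma=h_f[\Gamma]+k[v,o_v]-k[v',o_{v'}]+O(\mu^{2\alpha}).
\]
This is (ii), with $g_v=\exp(k(v)[v,o_v])$.

For (iii), note that $V_v$ is the volume of the cell up to a factor $1+O(\mu^\alpha)$. By (i), the sum containing $W$ equals $\int NW\vol+O(\mu^{2\alpha-1})$. Lemma \ref{Lsum} with $\varpi=A$ and $\epsilon=\mu$ gives $H[N,h]=\int Ne\cdot F(A)+O(\mu^\alpha)$. Now use \eqref{Rid}.

For (iv), apply Lemma \ref{Lsum} with $\varpi=\Gamma$, $\epsilon=\mu^{2\alpha-1}$, $U_f=g_v^{-1}h_f^\Gamma g_{v'}$ and $l_{v,ab}=g_v^{-1}\act(y_{v,b}-y_{v,a})$.
\end{proof}

\section{Obstructions to a local scalar curvature}\label{s4}

The proof above needs two things. The last term of \eqref{edge} must be $o(\mu^3)$, and the hinges of a cell must determine its strain. We now show that if either fails, no other local formula can succeed.

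\subsection{Flat space with bent hinges}

Take $\Sigma=\mathbb R^3/\mathbb Z^3$ and $\mu=1/n$. Let $\Delta$ be the standard cubic complex, or its translation invariant Freudenthal triangulation with six tetrahedra per cube. Consider
\begin{equation}\label{nil}
A=0,\qquad e_\psi=(dx,\ dy+\psi(x)\,dz,\ dz),\qquad E_\psi=E_0+\ee_3\,\psi\,dx\wedge dz .
\end{equation}
The form $E_\psi$ is closed, so the Gauss constraint holds. From \eqref{torsion} and \eqref{Rid},
\begin{equation}\label{nilR}
m=-\psi'\diag(0,1,0),\qquad k=\tfrac12\psi'\diag(-1,1,-1),\qquad R=-\tfrac12\psi'^2 .
\end{equation}
For constant $\psi=c$ the metric is flat.

\begin{lemma}\label{Lbend}
There is an absolute constant $\Lambda_0$ with the following property for large $n$. Let $|c|\le1$, and let vectors $J_{ab}=-J_{ba}$ on the hinges of $\Delta$ satisfy one of the conditions
\begin{enumerate}
\item[(a)] $\frac12\le\alpha\le1$ and $|J_{ab}|\le\mu^{2+2\alpha}$;
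\item[(b)] $\alpha=1$, $|J_{ab}|\le\mu^3$, and $J_{ab}$ is orthogonal to $\int_{ab}e_c$.
\end{enumerate}
Then there is a diffeomorphism $\Phi$ such that $\Phi(\Delta)$ is $(\alpha,\Lambda_0)$-regular for $e_c$, and the fluxes of $E_c$ through $\Phi(\Delta)$ are exactly those through $\Delta$ plus $dJ$.
\end{lemma}

\begin{proof}
Use Euclidean coordinates for $e_c$. Surround the hinge midpoints by disjoint balls of radius $c_0\mu$, each meeting only its own hinge. Fix smooth functions $b_0,b_1,b_2$ supported near $s=1/2$, such that
\[
\int b_0=1,\qquad \int b_1=\int b_2=0,\qquad \int b_1b_2'=1,
\]
and such that the support of $b_0$ is disjoint from the other two.

For a hinge with vector $\ell$, let $(u_1,u_2,\ell/|\ell|)$ be a positive orthonormal frame. Write $J=u_0\times\ell\pm\varrho^2\ell/|\ell|$ with $u_0\perp\ell$. Displace the hinge by
\[
\zeta(s)=b_0(s)u_0+\varrho\,\big(b_1(s)u_1\pm b_2(s)u_2\big).
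\]
By \eqref{edge}, this changes $\frac12\int x\times dx$ by exactly $J$.

In both cases $|u_0|+\varrho\le C\mu^{1+\alpha}$. With a transverse cutoff, $\zeta$ extends to a vector field supported in the ball and satisfying $|\nabla^j\zeta|\le C\mu^{1+\alpha-j}$ for $j\le2$. Let $\Phi$ be the identity plus the sum of these fields. It is a diffeomorphism for large $n$, and its derivative has bounded $\alpha$-H\"older seminorm. The statement on fluxes is Stokes' theorem.
\end{proof}

\subsection{No functional of finite range converges}

Let $L\ge1$ and $w=2L+1$. A \emph{functional of range $L$} is the sum $\mathcal R_n$ of the $n^3$ lattice translates of a real function of the data in a box of $w^3$ cubes. This function is arbitrary. It may depend on $n$, and it need not be continuous or gauge invariant.

\begin{theorem}\label{T2}
Let $\Delta$ be cubic and $\alpha=1$, or let $\Delta$ be the Freudenthal triangulation and $\alpha=\frac12$. Let $n$ be a large multiple of $4w^2(w+1)$. Then every functional of range $L$ satisfies
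\[
\Big|\mathcal R_n-\int R\,\vol\Big|\ge2^{-14}w^{-7}
\]
for the sampled data of at least one of the following configurations:
\begin{enumerate}
\item[(F)] a flat geometry $(A=0,e_c)$ with $|c|\le1$, on an $(\alpha,\Lambda_0)$-regular image of $\Delta$;
\item[(C)] the geometry \eqref{nil} with $\psi=\eta\cos2\pi x$ and $\eta=(32\pi w^3)^{-1}$, on $\Delta$ itself.
\end{enumerate}
\end{theorem}

These fields lie in a bounded set, $\Lambda_0$ does not depend on $L$, and the lower bound does not depend on $n$. Hence no convergence statement like Theorem \ref{T1}(iii) holds in these classes, at any range or any rate. The same is true for smaller $\alpha$, since the class of decompositions only grows. For $A=0$ we have $\mathcal C[1]=-(1+\beta^{-2})\int R\,\vol$, so the conclusion also applies to the Hamiltonian constraint.

\begin{proof}
Suppose that $|\mathcal R_n|\le\epsilon$ on all configurations (F). We show that $|\mathcal R_n|\le4(2w+1)\epsilon$ on (C). The true value for (C) is $-\pi^2\eta^2$ by \eqref{nilR}. So some error is at least $\pi^2\eta^2/(8w+5)$, which exceeds the stated bound.

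For a bounded piecewise continuous function $\varphi$, let $\mathcal D[\varphi]$ denote the data with $h_f=\mathbb I$ and with the fluxes of $E_0+\ee_3\varphi\,dx\wedge dz$ through $\Delta$. For $p,q\in\mu\mathbb Z$ with $q-p\ge w\mu$, extend $\psi|_{[p,q]}$ by reflections in $p$ and $q$ to a function $\psi_{pq}$ of period $2(q-p)$. Let $T[p,q]$ be the sum of the local function over one period of a row of cubes in the $x$ direction, evaluated on $\mathcal D[\psi_{pq}]$.

\emph{Step 1: reduction to short intervals.} A box crosses at most one of the reflection planes. Thus $T[p,q]$ is a sum over the slabs of $[p,q]$ of terms independent of $p$ and $q$, plus a correction depending only on $p$ and a correction depending only on $q$. In particular it has the form $T'(p)+T''(q)$. With $p_i=iw\mu$ and $I=n/(2w)$, this gives
\begin{equation}\label{tele}
T[0,\tfrac12]=\sum_{i=0}^{I-2}T[p_i,p_{i+2}]-\sum_{i=1}^{I-2}T[p_i,p_{i+1}].
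\end{equation}
The function $\psi$ is even about $0$ and $\frac12$, so $\mathcal R_n=n^2T[0,\frac12]$ on (C). There are at most $n/w$ terms in \eqref{tele}. It therefore suffices to prove
\begin{equation}\label{short}
|T[p,q]|\le4w(2w+1)\,\epsilon\, n^{-3}
\end{equation}
for each of them.

Fix such a term, and write $T=T[p,q]$. The function $\psi_{pq}$ has period $P\mu$ with $P\in\{2w,4w\}$. If $c$ is its mean, then $|\psi_{pq}-c|\le4\pi\eta w\mu$.

\emph{Step 2: the triangulation.} The function $G(x)=\int_0^x(\psi_{pq}-c)$ is periodic. Put $J_{ab}=\ee_3\int_{ab}G\,dz$. Then the fluxes of $\mathcal D[\psi_{pq}]$ are those of $\mathcal D[c]$ plus $dJ$, and $|J_{ab}|\le16\pi\eta w^2\mu^3\le\mu^3$. By Lemma \ref{Lbend}(a) with $\alpha=\frac12$, these are the data of a configuration (F). On them $\mathcal R_n=n^3T/P$, which gives \eqref{short}.

\emph{Step 3: the cubic complex.} The cochain of Step 2 is longitudinal, so we stack shifted copies instead. For $Q\in\{w,w+1\}$, define $\varphi_Q(x,z)$, of period $PQ\mu$ in $z$, by
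\[
\varphi_Q(x,z)=\psi_{pq}(x+j\mu)\qquad\text{for }jQ\mu\le z<(j+1)Q\mu,\quad 0\le j<P .
\]
On hinges parallel to the $x$ axis put
\[
J_{ab}=-\ee_3\int_{ab}dx\int_0^z\big(\varphi_Q(x,z')-c\big)\,dz',
\]
and put $J=0$ on the other hinges. All $P$ shifts occur in one period, so $J$ is periodic in $z$. It is transverse, and $|J_{ab}|\le PQ\cdot4\pi\eta w\mu^3\le\mu^3$. The fluxes of $\mathcal D[\varphi_Q]$ are those of $\mathcal D[c]$ plus $dJ$. By Lemma \ref{Lbend}(b), these are again the data of a configuration (F).

Let $S_Q$ be the sum of the local function over a period cell of $P\times1\times PQ$ cubes. We have shown that $|S_Q|\le P^2Q\epsilon n^{-3}$. Increasing $Q$ from $w$ to $w+1$ leaves the boxes that cross an interface unchanged. It adds one row to each of the $P$ blocks, and each new row contributes $T$. Hence $S_{w+1}-S_w=PT$, which gives \eqref{short}.
\end{proof}

Lemma \ref{Lbend} also shows that the pointwise rates in Theorem \ref{T1} cannot be improved.

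\begin{proposition}\label{P1}
Let $\frac12<\alpha\le1$ and fix $L$. On $(\alpha,\Lambda_0)$-regular triangulations with nodes at the barycentres, and for fields in a bounded set, every estimator of range $L$ has worst-case error at least $c_L\mu^{2\alpha-1}$ for $k(v)$, and at least $c_L\mu^{2\alpha}$ for $h_f[\Gamma]$, where $c_L>0$.
\end{proposition}

\begin{proof}
Take $\psi=\eta\mu^{2\alpha-1}\sin2\pi x$ on the Freudenthal triangulation. On the hinges of the box at the origin put $J_{ab}=\ee_3\int_{ab}(\int_0^x\psi)\,dz$, and put $J=0$ elsewhere. Then $|J_{ab}|\le\mu^{2+2\alpha}$ if $\eta=\eta(L)$ is small. By Lemma \ref{Lbend}(a), the data in the box coincide with those of flat space on a regular triangulation, where $k=0$ and $\Gamma=0$. For $e_\psi$, by \eqref{nilR}, all eigenvalues of $k$ near the origin have modulus $\pi\eta\mu^{2\alpha-1}(1+o(1))$, and $\Gamma=-ke$. An estimator returns the same value in both cases.
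\end{proof}

\section{Quantization of the holonomy of spin connection and spatial scalar curvature}\label{s5}

Choose a unit of length and put $t=8\pi G\beta\hbar$. Label a point $(h,X)$ of the phase space of a link by $g=e^{X\cdot\sigma/2}h\in SL(2,\mathbb C)$, and write $r=|X|$. The heat kernel coherent states and their measure are \cite{Hall,TW}
\[
\psi_g(u)=\sum_j(2j+1)e^{-tj(j+1)/2}\chi_j(gu^{-1}),\qquad
d\nu=\frac{e^{-t/4}}{(\pi t)^{3/2}}\frac{\sinh r}{r}\,e^{-r^2/t}\,d^3X\,dh .
\]
The map $(\mathsf U\phi)(g)=\langle\psi_g,\phi\rangle$ is an isometry into $L^2(\nu)$, and it intertwines gauge transformations. Take its product over the links. Following \cite{ADLMS}, associate with a phase space function $O$ the operator
\[
\hat O=\mathsf U^*O\,\mathsf U
\]
on the finite span of spin network functions. If $O$ does not depend on a link, then $\hat O$ acts trivially on that link. Thus locality is preserved.

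\begin{theorem}\label{T3}
On every triangulation, the entries of $\hat h^\Gamma_f$ are bounded operators that transform as a holonomy. The operators $\hat R_\gamma[N]$ and $\hat{\mathcal C}_\gamma[N]$ are essentially self-adjoint, and their closures commute with gauge transformations.

Under the hypotheses of Theorem \ref{T1}, let $\Psi$ be the normalized coherent state labelled by the sampled data. If $t\le\mu^9$, then
\[
\Big\|\Big(\hat R_\gamma[N]-\int NR\,\vol\Big)\Psi\Big\|+\big\|\big(\hat{\mathcal C}_\gamma[N]-\mathcal C[N]\big)\Psi\big\|\le C\mu^{2\alpha-1},
\]
and each entry of $\hat h_f^\Gamma-g_vh_f[\Gamma]g_{v'}^{-1}$ maps $\Psi$ to a vector of norm at most $C\mu^{2\alpha}$.
\end{theorem}

These bounds control the fluctuations as well as the expectation values.

\begin{proof}
Boundedness and covariance follow from the corresponding properties of the symbols. The symbols \eqref{Rg} and \eqref{Cg} are real and bounded by $C(1+\sum_f|X_f|)$. Appendix \ref{B} shows that such symbols give essentially self-adjoint operators. It also shows that the probability measure $|\mathsf U\Psi|^2d\nu$ is a product over links, with densities
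\begin{equation}\label{peak}
\le Ct^{-7}\exp\Big(-\frac ct\big(|X-X_0|^2+|h-h_0|^2\big)\Big)
\end{equation}
with respect to $d^3X\,dh$, where $(h_0,X_0)$ is the label.

Let $O$ be one of the symbols and $O_0$ its claimed limit. By \eqref{peak}, $O\,\mathsf U\Psi$ is square integrable. So $\Psi$ lies in the domain of the adjoint, which is the closure, and
\[
\|(\hat O-O_0)\Psi\|^2\le\int|O-O_0|^2\,|\mathsf U\Psi|^2\,d\nu .
\]
Where all variables are within $\mu^4$ of their labels, the data are admissible and Theorem \ref{T1} bounds $|O-O_0|$. There are $O(\mu^{-3})$ links, and $\mu^8/t\ge t^{-1/9}$. Hence the complementary set has probability at most $Ct^{-8}\exp(-ct^{-1/9})$. The fourth moment of $O$ is bounded by a power of $1/t$. By the Cauchy--Schwarz inequality, the complementary set contributes $O(t)$.
\end{proof}

The obstruction also passes to the quantum theory. Consider a sum of translates of any operator supported in a box, and product states whose factor on each link is a fixed function of the data on that link. The expectation value is a functional of finite range, so Theorem \ref{T2} applies to it. This covers every ordering of the graph-preserving local operators on a cubic graph, including those of \cite{LM,LL}, and every choice of coherent state width.

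\section{Conclusion and outlook}\label{s6}

A local holonomy of the spin connection, and a local scalar curvature with the correct limit, exist on the class of regular $C^{1,\alpha}$ triangulations for $\alpha>1/2$. They need no shape matching and no knowledge of the embedding. The resulting operators have the correct joint semiclassical and continuum limit. At $\alpha=1/2$, twisted hinges imitate torsion, and no local scalar curvature converges. On cubic complexes ordinary bending already has this effect. In this respect four-valent graphs behave better than cubic ones.

Some limitations should be stated. The range $L_0$ is finite, but we have not computed it. The condition $t\le\mu^9$ is not optimized, and we do not know whether the rate for the smeared curvature is optimal. The operators restrict to the gauge invariant Hilbert space, but the semiclassical estimate is proved for unprojected coherent states. Each operator is defined on a fixed graph with its dual triangulation. We make no claim about cylindrical consistency or the constraint algebra.

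Two further problems are suggested by the proofs. One is to classify the polyhedral complexes that admit a local curvature. Lemma \ref{Lrigid} points to the rigidity of the framework of hinges as the criterion. The other is to prove convergence of the evolution generated by \eqref{Cg}.

\appendix

\section{Proof of Lemma \ref{Lsum}}\label{A}

By a partition of unity we may assume that $N$ is supported in a chart. Let $\ell_{ab}$ and $x_{ab}$ now be the chord of a hinge and its midpoint. Let $S_{ab}=\frac12\oint x\times dx$ be the area vector of the loop around it. Write $U_f=\exp(\delta_f)h_f[\varpi]$ with $\delta_f=O(\epsilon\mu)$. Orient each face containing $ab$ so that $ab\in\partial f$. The loop then crosses it positively, and
\[
\vc U_{v,ab}=\tfrac12F_{pq}(x_{ab})\,\epsilon^{pqj}S^j_{ab}+\sum_{f\supset ab}\delta_f+O(\epsilon\mu^2).
\]
This quantity is $O(\epsilon\mu)$. We may therefore replace $N(v)l_{v,ab}$ by $(Ne)(x_{ab})\ell_{ab}$, at a total cost $O(\epsilon\mu^{\alpha-1})$. The remainder $O(\epsilon\mu^2)$ contributes $O(\epsilon)$. Since $\sum_{ab\in\partial f}\ell_{ab}=0$, the terms with $\delta_f$ give
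\[
\sum_f\delta_f\cdot\sum_{ab\in\partial f}(Ne)(x_{ab})\ell_{ab}=O(\mu^{-3}\cdot\epsilon\mu\cdot\mu^2)=O(\epsilon).
\]
It remains to show that, for a smooth function $G$ supported in the chart,
\begin{equation}\label{pair}
\sum_{ab}G(x_{ab})\,\ell^i_{ab}S^j_{ab}=\delta^{ij}\int G\,d^3x+O(\mu^\alpha).
\end{equation}

Let $x_f$ and $a_f$ be the centroid and the area vector of the straight triangle with the corners of $f$. Let $d_f$ be the chord of the link, and let $\theta_f=\frac12\int(x-x_f)\times dx$ along the link. Then
\[
S_{ab}=\sum_{f\supset ab}\big(\theta_f-\tfrac12(x_{ab}-x_f)\times d_f\big).
\]
Regroup \eqref{pair} by faces and replace $G(x_{ab})$ by $G(x_f)$, at a cost $O(\mu)$. The terms with $\theta_f$ cancel. Using $\sum_{ab\in\partial f}\ell_{ab}^i(x_{ab}-x_f)^k=\epsilon^{kin}a_f^n$, the left side becomes
\[
\tfrac12\sum_fG(x_f)\big(\delta^{ij}\,d_f\cdot a_f-d_f^ia_f^j\big)+O(\mu).
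\]
Let $u$ be the piecewise constant function equal, on each cell, to the position of its node. Then $u-x=O(\mu)$, and the divergence theorem on each cell gives
\[
\sum_fG(x_f)\,d_f^ia_f^j=-\int u^i\partial_jG\,d^3x+O(\mu^\alpha)=\delta^{ij}\int G\,d^3x+O(\mu^\alpha).
\]
Since $\frac12(3-1)=1$, equation \eqref{pair} follows. \qed

\section{Coherent state estimates}\label{B}

\paragraph{Essential self-adjointness.} Put $n=2j+1$. For an interval $I$, the operator $\int_{r\in I}|\psi_g\rangle\langle\psi_g|\,d\nu$ commutes with left and right translations. It is therefore a scalar on each spin sector. Taking its trace there shows that the scalar is $\int_Iw_n\,dr$, where
\[
w_n(r)=\frac{2r}{nt\sqrt{\pi t}}\Big(e^{-(r-tn/2)^2/t}-e^{-(r+tn/2)^2/t}\Big)\le C_t\,e^{-(r-tn/2)^2/2t}.
\]
One has $\int_0^\infty w_n=1$, which confirms that $\mathsf U$ is an isometry.

Let $\Pi_{\mathbf n}$ project on the sector $\mathbf n=(n_f)$, and let $\mathcal N$ act on it as $\sum_fn_f$. Suppose that $O$ is real and $|O|\le C(1+\sum_fr_f)$. The Cauchy--Schwarz inequality at fixed radii gives
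\[
\|\Pi_{\mathbf n}\hat O\,\Pi_{\mathbf n'}\|\le C\int\Big(1+\sum_fr_f\Big)\prod_f\sqrt{w_{n_f}w_{n'_f}}\,dr_f\le C\Big(\sum_fn_f\Big)e^{-c|\mathbf n-\mathbf n'|^2},
\]
with constants depending on $t$ and the graph. By Schur's test, $\hat O\mathcal N^{-1}$ and $\mathcal N^{-1/2}[\hat O,\mathcal N]\mathcal N^{-1/2}$ are bounded. Nelson's commutator theorem \cite[Theorem X.37]{RS} states that a symmetric operator with these two bounds, on a core of a self-adjoint $\mathcal N\ge1$, is essentially self-adjoint there.

\paragraph{Proof of \eqref{peak}.} This is a uniform version of the peakedness estimates of \cite{TW}. Let $t$ be small and $r_0=|X_0|\le1$. Write $\tr(g^\dagger g_0)=2\cosh z$, with $z=s+\mathbf i\varphi$, $s\ge0$ and $|\varphi|\le\pi$. The spectral radius is at most the norm, so $s\le\bar r:=(r+r_0)/2$. Poisson summation gives
\[
\langle\psi_g,\psi_{g_0}\rangle=\sum_{n\ge1}ne^{-t(n^2-1)/4}\frac{\sinh nz}{\sinh z}=\frac{2\sqrt\pi\,e^{t/4}}{t^{3/2}}\sum_{l\in\mathbb Z}\frac{z-2\pi\mathbf il}{\sinh z}\,e^{(z-2\pi\mathbf il)^2/t}.
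\]
The modulus is at most $Ct^{-5/2}e^{(s^2-\varphi^2)/t}$. This is immediate at distance at least $t$ from $\mathbf i\pi\mathbb Z$, and the maximum principle covers the remaining discs. Keeping one term with $|n-2r_0/t|\le1$ shows that $\|\psi_{g_0}\|^2\ge e^{r_0^2/t-2}$. The density is therefore at most $Ct^{-13/2}e^{r}e^{-\mathcal E/t}$, where
\[
\mathcal E=r^2+r_0^2-2s^2+2\varphi^2=\tfrac12(r-r_0)^2+2(\bar r^2-s^2)+2\varphi^2 .
\]
It suffices to prove $|X-X_0|^2+|h-h_0|^2\le C\mathcal E$. This is clear for $r\ge3$, where $\mathcal E\ge cr^2$ also absorbs the factor $e^r$.

For $r\le3$, let $\hat X$ and $\hat X_0$ be unit vectors along the fluxes. Regard $u=h_0h^{-1}=u_0+\mathbf i\vec u\cdot\sigma$ as a unit vector in $\mathbb R^4$, and put $q=(\hat X\cdot\hat X_0,-\hat X\times\hat X_0)$. The real part of $\frac12\tr(e^{X\cdot\sigma/2}e^{X_0\cdot\sigma/2}u)=\cosh z$ gives
\[
\cosh\bar r-\cosh s\cos\varphi=\tfrac12\cosh\tfrac r2\cosh\tfrac{r_0}2\,|u-1|^2+\tfrac12\sinh\tfrac r2\sinh\tfrac{r_0}2\,|u-q|^2 .
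\]
The left side is at most $C\mathcal E$. Since $|q-1|=|\hat X-\hat X_0|$, we obtain $|u-1|^2+rr_0|\hat X-\hat X_0|^2\le C\mathcal E$. Finally, $|X-X_0|^2=(r-r_0)^2+rr_0|\hat X-\hat X_0|^2$. \qed

\begin{thebibliography}{99}
\bibitem{Thiemann} T. Thiemann, \emph{Modern Canonical Quantum General Relativity}, Cambridge University Press, 2007.
\bibitem{AALM} E. Alesci, M. Assanioussi, J. Lewandowski and I. M\"akinen, Hamiltonian operator for loop quantum gravity coupled to a scalar field, Phys. Rev. D 91 (2015) 124067.
\bibitem{AAL} E. Alesci, M. Assanioussi and J. Lewandowski, A curvature operator for LQG, arXiv:1403.3190.
\bibitem{FS} L. Freidel and S. Speziale, Twisted geometries: a geometric parametrisation of SU(2) phase space, arXiv:1001.2748.
\bibitem{LM} J. Lewandowski and I. M\"akinen, Scalar curvature operator for models of loop quantum gravity on a cubical graph, arXiv:2110.10667.
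\bibitem{HRVW} H. M. Haggard, C. Rovelli, F. Vidotto and W. Wieland, The spin connection of twisted geometry, arXiv:1211.2166.
\bibitem{LL} G. Long and H. Liu, Holonomy operator for spin connection and spatial scalar curvature operator in loop quantum gravity, arXiv:2402.03154.
\bibitem{LZL} G. Long, C. Zhang and H. Liu, Quantum representation of reduced twisted geometry in loop quantum gravity, preprint (2025).
\bibitem{YDMZ} R. Yan, Y. Ding, Y. Ma and C. Zhang, Dynamics of Regge calculus with torsion, arXiv:2610.00593.
\bibitem{LiLiu} H. Li and H. Liu, Beyond expectation values: generalized semiclassical expansions for matrix elements of gauge coherent states, arXiv:2603.29826.
\bibitem{FT} C. Flori and T. Thiemann, Semiclassical analysis of the loop quantum gravity volume operator: I. Flux coherent states, arXiv:0812.1537.
\bibitem{FGZ} L. Freidel, M. Geiller and J. Ziprick, Continuous formulation of the loop quantum gravity phase space, arXiv:1110.4833.
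\bibitem{FZ} L. Freidel and J. Ziprick, Spinning geometry = Twisted geometry, arXiv:1308.0040.
\bibitem{Chr} S. H. Christiansen, On the linearization of Regge calculus, arXiv:1106.4266.
\bibitem{ADLMS} E. Alesci, A. Dapor, J. Lewandowski, I. M\"akinen and J. Sikorski, Coherent state operators in loop quantum gravity, arXiv:1507.01153.
\bibitem{Hall} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups, J. Funct. Anal. 122 (1994) 103.
\bibitem{TW} T. Thiemann and O. Winkler, Gauge field theory coherent states (GCS) II: Peakedness properties, Class. Quantum Grav. 18 (2001) 2561.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\end{thebibliography}

\end{document}
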